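\documentclass{amsart}
\usepackage{amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tres}{T^{dc}_{L}}
\newcommand{\Tglob}{T^{dc}_{L,\exp}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}

\title[O-minimal fields with exponentiation and primitives]{On the elementary theory of o-minimal fields with exponentiation and primitives}
\author{Claude}
\date{Autonomous unpublished manuscript}
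\subjclass[2020]{03C10, 03C64, 12L12}
\keywords{Exponentiation, primitives, model completeness, definable completeness, o-minimality}

\begin{document}

\begin{abstract}
Let $\cR$ be any o-minimal expansion of the real field. Adjoin to it the exponential function and finitely many primitives of definable functions on compact intervals. We prove that definable completeness and the differential equations axiomatize the resulting structure over $\Th(\cR)$ if and only if a Schanuel inequality relative to $\cR$ holds. For the pure field and the exponential alone, the ``if'' direction is a theorem of Berarducci and Gallinaro. We also prove, with no transcendence hypothesis, that these axioms are model complete relative to every o-minimal theory of fields.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Wilkie \cite{Wil96} showed that the real exponential field is model complete and o-minimal. Macintyre and Wilkie \cite{MW96} then derived its decidability from the real form of Schanuel's conjecture. Under the same conjecture, and after partial results of Krapp \cite{Kra24}, Berarducci and Gallinaro \cite{BG26} found that very simple axioms suffice: those of ordered fields, the scheme of definable completeness, and the equations $\exp'=\exp$, $\exp(0)=1$. They also proved unconditionally that the analogous axioms for the restricted exponential are model complete. A proof of Schanuel's conjecture has since been announced by OpenAI (see \cite[Remark 1]{Law26}); nothing below depends on it.

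Here we determine when such an axiomatization holds if the real field is replaced by an arbitrary o-minimal expansion $\cR$, and further primitives are adjoined along with $\exp$. Let $T=\Th(\cR)$. Let $f$ be a continuous $\emptyset$-definable function on a finite disjoint union $I$ of compact intervals, and let $L$ be the primitive of $f$ that vanishes at the left endpoints. Thus $L$ encodes any finite list of primitives. The theory $\Tres$ consists of $T$, definable completeness, and the equation $L'=f$ with its initial conditions. The theory $\Tglob$ has in addition a total function with $\exp'=\exp$ and $\exp(0)=1$, and definable completeness in the larger language. Whenever $\exp$ is present we assume that $\log|_{[1,2]}$ is one of the primitives, which adds no definable sets.

Call a formal real combination $\sum c_i([h_i(1)]-[h_i(0)])$ of points of $I$ \emph{principal} if the $h_i$ are paths in $I$ definable in $\cR$ and the function $\sum c_iL\circ h_i$ is also definable in $\cR$. For $u\in I^n$, let $\rk(u)$ be the dimension of the span of $[u_1],\dots,[u_n]$ modulo principal combinations and left endpoints. Let $\dim$ denote rank for the definable closure of $\cR$ over $\emptyset$. Our main result (Theorem \ref{thm:complete}) is that \emph{each of $\Tres$ and $\Tglob$ is complete if and only if}
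\begin{equation}\label{eq:SC}
\dim(u,L(u))\ge \rk(u)\qquad\text{for all $n$ and all } u\in I^n .
\end{equation}
For the pure field and $L=\log|_{[1,2]}$, this is the real Schanuel conjecture, so we recover the main theorem of \cite{BG26}. Corollary \ref{cor:exp} spells out the condition for the exponential over an arbitrary $\cR$.

The two theories make sense for every complete o-minimal theory $T$ of fields, even one without archimedean models. We prove that \emph{both are always model complete relative to $T$} (Theorems \ref{thm:restricted} and \ref{thm:global}). Moreover, a function on a model of $T$ extends to a definably complete primitive of $f$ exactly when it satisfies the mean value inequality along definable paths. This embedding theorem supplies the models needed when \eqref{eq:SC} fails.

The closest earlier relative results assume that $T$ is polynomially or power bounded and already defines the restricted exponential. They are due to van den Dries and Speissegger \cite{DS00} and Foster \cite{Fos10}, following \cite{Res93,DMM94}. For structures on $\R$ with analytic cell decomposition, Lion and Speissegger \cite{LS10} proved model completeness of the whole Pfaffian closure in the language of nested Rolle leaves. The o-minimality of models of our theories is known, by \cite{Spe99} over $\R$ and by \cite{FS08,Hie13} in general. We obtain it again along the way, because our argument must also apply to structures not yet known to be definably complete.

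As in \cite{Kho91,Wil96,BG26}, we use induction on the number of transcendental equations in a regular system. The zeros of such systems are bounded in \cite{Wil96} by means of polynomial boundedness, and in \cite{BG26} by means of Ax's theorem \cite{Ax71}. Neither is available over a general $T$. We use Rolle's theorem at the frontier of a definable set instead. Intermediate values come from another observation: a convex combination of functions satisfying the mean value inequality satisfies it too.

\subsection{Organization of the paper}
Sections \ref{sec:prelim}--\ref{sec:tame} introduce formal primitives and tame curves. Section \ref{sec:systems} sets up the induction, which occupies Sections \ref{sec:frontier}--\ref{sec:transport}. We deduce model completeness in Section \ref{sec:mc}, add the total exponential in Section \ref{sec:exp}, and prove the completeness criterion in Section \ref{sec:complete}.

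\section{Preliminaries}\label{sec:prelim}

Let $T$ be a complete o-minimal theory extending that of real closed fields. We name all $\emptyset$-definable functions, so that $T$ is universal and eliminates quantifiers. Model completeness relative to $T$ refers to this language. Unless we say otherwise, \emph{definable} means definable with parameters in the language of $T$, even when we work in an expansion. The terms \emph{definably complete} and \emph{o-minimal} always refer to the full language. We freely use elementary calculus in definably complete fields \cite{Mil01}. A \emph{gap} is a cut with both sides non-empty that is not determined by a point.

All cells are of class $C^1$; see \cite{vdD98}. Let $K\models T$. A cell $S\subseteq K^n\times K^m$ is a $C^1$ retract of a definable open set. In that set, its non-empty fibers $S_x$ are cut out by $C^1$ equations with independent differentials. In particular, $C^1$ maps on $S$ extend to an open set without enlarging their image.

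Every open $\emptyset$-definable set $U$ has an \emph{exhaustion}: a $\emptyset$-definable $C^1$ function $w:U\to K$ with closed and bounded sublevel sets. Take $w=|x|^2+\theta^{-2}$, where $\theta$ is a $C^1$ function vanishing exactly outside $U$. Such a $\theta$ exists by \cite[Theorem C.22]{DM96}, whose proof works over any real closed field.

\section{Formal primitives}\label{sec:formal}

Fix a $\emptyset$-definable finite union $I$ of intervals with disjoint closures, a $\emptyset$-definable base point in each of them, and a continuous $\emptyset$-definable $f:I\to K$. In this section $I$ need not be closed or bounded. A \emph{divisor} is a formal $K$-linear combination of symbols $[a]$ with $a\in I$, where $[a]=0$ for base points. Functions on $I$ that vanish at the base points extend linearly to divisors.

\begin{defn}
Let $g:[0,1]\to K$ and $h_1,\dots,h_r:[0,1]\to I$ be continuous and definable, and let $c_1,\dots,c_r\in K$. Suppose that
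\begin{equation}\label{eq:bound}
g'+\sum c_if(h_i)h_i'\ge0
\end{equation}
outside a finite set. Put $\Delta=\sum c_i([h_i(1)]-[h_i(0)])$ and $b=g(1)-g(0)$. We call $(\Delta,b)$ a \emph{bound}. If equality holds in \eqref{eq:bound}, we call $\Delta$ \emph{principal}.

A function $\ell$ on $A\subseteq I$, vanishing at the base points, is \emph{coherent} if $\ell(\Delta)+b\ge0$ for every bound with $\Delta$ supported in $A$. This is the \emph{mean value inequality}. A \emph{formal primitive} is a coherent function $L:I\to K$, extended by zero outside $I$. The universal theory of such pairs $(K,L)$ is denoted by $T_L$.
\end{defn}

Bounds are closed under sums and positive multiples, and principal divisors form a vector space. Every model of $\Tres$ is a model of $T_L$. The next lemma follows the proof of the Hahn--Banach theorem.

\begin{lem}\label{lem:extend}
Every coherent function extends to a formal primitive on an elementary extension of $K$.
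\end{lem}

\begin{proof}
Work in a sufficiently saturated model. By a chain argument it suffices to extend $\ell$ from $A$ to $A\cup\{a\}$. Each bound in which $[a]$ has non-zero coefficient imposes a lower or an upper estimate on $\ell(a)$. Both kinds occur, as one sees from the segment joining $a$ to its base point. No lower estimate exceeds an upper one, since a positive combination of the two bounds is supported in $A$. The lower estimates arising from finitely many definable families form a definable set, whose supremum meets all requirements from those families. Now use saturation.
\end{proof}

Let $(K,L)\models T_L$. An \emph{$L$-linear} function is one of the form $\psi=g+\sum c_iL(h_i)$, where $g,h_i$ are definable, $h_i$ takes values in $I$, and the $c_i\in K$ are constants. We say it is $C^1$ if $g$ and the $h_i$ are. The mean value inequality gives $L'=f$, so $\psi$ then has the continuous definable differential $dg+\sum c_if(h_i)dh_i$. If $I$ is closed and bounded, then $L$ is bounded and Lipschitz, with $\emptyset$-definable constants.

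\begin{lem}\label{lem:estimate}
Let $\Psi(x,y)$ be a tuple of $L$-linear $C^1$ functions on an open set $U$, with $\partial\Psi/\partial y$ injective. Let $W\subseteq U$ be definable, closed and bounded. There are $\delta,C>0$, depending only on $W$ and $d\Psi$, such that
\[|y-y'|\le C\bigl(|\Psi(x,y)-\Psi(x',y')|+|x-x'|\bigr)\]
whenever $(x,y)\in W$ and $(x',y')$ is within $\delta$ of it.
\end{lem}

\begin{proof}
The definable map $d\Psi$ is uniformly continuous near $W$, and $\partial\Psi/\partial y$ has a bounded left inverse on $W$. Apply the mean value inequality to $\Psi-d\Psi_{(x,y)}$ along the segment between the two points.
\end{proof}

In particular, continuous solutions of $\Psi=0$ may be differentiated implicitly.

\section{Tame curves}\label{sec:tame}

From now on $I$ is closed and bounded unless stated otherwise. Let $(F,L)\models T_L$. A \emph{curve} is a map $\gamma(t)$ from an interval or a point of $F$ to $F^m$ whose first coordinate is $t$. \emph{Piecewise} means after partitioning the domain into finitely many points and open intervals.

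\begin{defn}
A \emph{configuration} is a finite set of curves in $F^m$ with disjoint images such that:
\begin{enumerate}[label=(C\arabic*)]
\item The union of the images is the common zero set, inside a definable set, of finitely many $L$-linear functions.
\item For each member $\gamma$ and each definable $Y$, the truth value of $\gamma(t)\in Y$ is piecewise constant.
\item For a single definable map $\xi$, every member satisfies $\gamma'=\xi\circ\gamma$ outside a finite set.
\item If $\gamma$ is a member, $\psi$ is $L$-linear, and $(\psi\circ\gamma)'\ge0$ on an open interval, then $\psi\circ\gamma$ is non-decreasing there.
\end{enumerate}
A map is \emph{tame} if it is piecewise of the form $G\circ\gamma$, with $G$ definable and $\gamma$ a member of a configuration. A partial map $P$ is \emph{admissible} if $(x,\tilde x,P\circ x)$ is tame whenever $(x,\tilde x)$ is tame and $x$ takes values in the domain of $P$.
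\end{defn}

The curve $t\mapsto t$ is a configuration. Definable maps are admissible, as are compositions and tuples of admissible maps. Tame maps satisfy (C2) and (C4).

By (C2), (C3) and cell decomposition, for each $L$-linear $\psi$ there is a definable $D\psi$ with $(\psi\circ\gamma)'=D\psi\circ\gamma$ outside a finite set, for all members $\gamma$. Hence $\psi\circ\gamma$ is piecewise continuous, and piecewise constant or strictly monotone.

\begin{rem}\label{rem:definable}
For definable $\psi$, (C4) follows from (C2). Adding $\eps t$, we may assume that $(\psi\circ\gamma)'>0$. If the set of $t>t_0$ with $\psi(\gamma(t))\le\psi(\gamma(t_0))$ were non-empty, it would have a least element, and there the derivative would be $\le0$.
\end{rem}

\begin{defn}
We call $(F,L)$ \emph{closed} if every $L$-linear function has piecewise constant sign along every tame map.
\end{defn}

In a closed model, $L$-linear functions therefore have the intermediate value property along tame maps wherever they are continuous.

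\begin{lem}\label{lem:closed}
Models of $\Tres$ and existentially closed models of $T_L$ are closed. For an existentially closed model with arbitrary $I$, the restriction of $L$ to a closed bounded subinterval containing a base point is closed.
\end{lem}

\begin{proof}
Otherwise there are a member $\gamma$ of a configuration and an $L$-linear $\psi$ such that $\psi\circ\gamma$ changes sign at a gap, near which $D\psi\circ\gamma>0$. Let $X$ be the set of points of the configuration with $D\psi>0$ and $a\le t\le b$. Choose $[a,b]$ around the gap so small that $X$ consists of members defined on all of $[a,b]$, along which $\psi$ is increasing and has no zero.

The number of points of $X$ over $t$ with $\psi>0$ is constant on each side of the gap and larger on the right. So the gap is definable in $(F,L)$, which is therefore not definably complete.

Now evaluate $\gamma$ in two ultrapowers of $(F,L)$, along ultrafilters approaching the gap from the left and from the right. By (C2), the two resulting points have the same type over $F$ in the language of $T$. Robinson's joint consistency theorem gives $K\succeq F$, a point $y$, and two formal primitives $L^-,L^+$ on $K$ extending $L$. For both of them $y$ satisfies the conditions defining $X$. Moreover $\psi(y)<0$ for $L^-$ and $\psi(y)>0$ for $L^+$.

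For $\theta\in[0,1]_K$, the function $(1-\theta)L^-+\theta L^+$ is a formal primitive extending $L$, for which $y$ still lies in $X$. For a suitable $\theta$ it gives $\psi(y)=0$. Thus $(F,L)$ is not existentially closed.
\end{proof}

\section{Khovanskii systems and arcs}\label{sec:systems}

Until Section \ref{sec:mc}, $(F,L)$ is an arbitrary closed model.

\begin{defn}
A \emph{system} with parameters $x$ and unknowns $y=(y_1,\dots,y_m)$ is a tuple $\Phi=(\phi_1,\dots,\phi_m)$ on an open $\emptyset$-definable set $U$, with $\det(\partial\Phi/\partial y)\ne0$ on $U$. Each $\phi_i$ is $g_i$ or $L(h_i)-g_i$, with $g_i,h_i$ $\emptyset$-definable and $C^1$. The \emph{order} is the number of equations of the second kind.

A \emph{list} of order $\le k$ is a finite set of pairs $(\Phi,G)$, where $\Phi$ has order $\le k$ and $G$ is a $\emptyset$-definable $C^1$ map on its domain. Its \emph{values} at $x$ are the $G(x,y)$ with $\Phi(x,y)=0$.

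If $\Phi$ has parameters $(x,s)$ with $s\in F$, an \emph{arc} over $x$ is a continuous tame map $\eta$ on an interval with $\Phi(x,s,\eta(s))=0$.
\end{defn}

\begin{defn}
We denote by $A_k$ the statement that every system $\Phi$ of order $\le k$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item The number of zeros over $x$ is bounded independently of $x$ and $F$.
\item Near each zero, the zero set is the graph of a continuous function of the parameters, defined on an open set.
\item If $\gamma$ is a member of a configuration and $G$ is definable, the points $(\gamma(t),y)$ with $\Phi(G(\gamma(t)),y)=0$ form finitely many disjoint, piecewise continuous curves satisfying (C2) and (C4).
\end{enumerate}
\end{defn}

Assume $A_k$. As $\gamma$ ranges over a configuration, the curves in (iii) form a new configuration: (C1) is clear, and (C3) follows by implicit differentiation. Repeating this $q$ times gives a configuration carrying all $q$-tuples of zeros. By (i) and (C2), the number of zeros over $x$ is therefore an admissible function of $x$. So is the $i$th zero in lexicographic order, which we call a \emph{branch}. Consequently the values of a list of order $\le k$ are enumerated by admissible functions.

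An arc is jointly tame with the branches, so it is piecewise a branch. Hence any finitely many arcs are jointly tame on their common domain. The local solution in (ii) is piecewise a branch in the variable $s$, and so is an arc.

\begin{lem}\label{lem:arcs}
Assume $A_k$, and let $\Phi$ have order $\le k$ and parameters $(x,s)$.
\begin{enumerate}
\item Each zero lies on a unique maximal arc, whose domain is an open interval.
\item A definable $C^1$ function $z$ on $U$ that is bounded along an arc has a limit at each finite end. At each end, a maximal arc leaves every closed bounded definable subset of $U$.
\item If an arc $\eta$ over $x_0$ is defined on $[a,b]$, then for $x$ near $x_0$ there are arcs over $x$ on $[a,b]$ that tend uniformly to $\eta$ as $x\to x_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The set where two arcs agree is closed, open by (ii), and a finite union of intervals. This gives uniqueness. Outside finitely many $s$, the branches are continuous and constant in number on each remaining interval. So a maximal arc is reached in finitely many steps.

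(2) Consider a left end $a$. We may assume that $z$ has non-zero derivative along the arc near $a$. Add the equation $z=\zeta$ and make $s$ an unknown. Where it is regular, this is a system of the same order with parameter $\zeta$. If the limit does not exist, the values of $z$ approach a gap. On a small closed interval of $\zeta$ around the gap, $s-a$ is monotone and of constant sign along each branch. So its positive values are bounded away from $0$, a contradiction. An arc remaining in a closed bounded subset of $U$ thus has a limit there, and extends by (ii).

(3) An exhaustion is bounded on $\eta|_{[a,b]}$, so Lemma \ref{lem:estimate} applies along it. For $x$ near $x_0$, let $\eta_x$ be the maximal arc through the zero over $(x,a)$ near $\eta(a)$. By that lemma, $|\eta_x-\eta|$ cannot equal $\delta/2$. By the intermediate value property it stays smaller, hence at most $C|x-x_0|$. By (2), $\eta_x$ is defined on $[a,b]$.
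\end{proof}

\begin{defn}
The \emph{transport} of $\Phi$ sends $(x,a,p,b)$ to $\eta(b)$, when this is defined, where $\eta$ is the maximal arc over $x$ with $\eta(a)=p$. We denote by $B_k$ the statement that transport is admissible for all systems of order $\le k$.
\end{defn}

Transport is continuous by Lemma \ref{lem:arcs}(3). In order $0$ the branches and the transport are definable, so $A_0$ and $B_0$ hold.

\section{Frontiers}\label{sec:frontier}

Consider $\emptyset$-definable families $Z=(Z_x)$ of subsets of $I^k\times F^k\times F^m$, with coordinates $y=(u,v,\dots)$. Closures, dimensions and tangent spaces are taken fiberwise. Put
\[\phi_j=L(u_j)-v_j,\qquad \omega_j=f(u_j)\,du_j-dv_j .\]
For $J\subseteq\{1,\dots,k\}$, write $\phi_J,\omega_J$ for the corresponding tuples, and let $\Gamma_J=\{\phi_J=0\}$. Say that $Z$ is \emph{$(J,d)$-small} if it is a finite union of $\emptyset$-definable cells $S$ with $\dim(T_yS_x\cap\ker\omega_J)\le d$ at every point. This property passes to $\emptyset$-definable subsets. Only the empty set is $(J,-1)$-small.

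\begin{prop}\label{prop:frontier}
Assume $A_k$. If $Z$ is $(J,d)$-small and $d\ge0$, there is a $(J,d-1)$-small $Z'$, independent of $F$, with $\overline{Z\cap\Gamma_J}\subseteq Z\cup Z'$.
\end{prop}

\begin{proof}
We use induction on $|J|$ and then on $\dim Z$. For $J=\emptyset$, use that the frontier of a definable set has smaller dimension. We choose all cells so that each subfamily of the $\omega_j$ has constant rank on them, and we may assume that $Z$ is a cell. If $\omega_J$ is dependent on $Z$, drop a redundant index and use induction. So assume it is independent and, lowering $d$ if necessary, that $\dim Z=d+|J|$.

Partition $\overline Z\setminus Z$ into cells $S$. We must cover each $S\cap\overline{Z\cap\Gamma_J}$ by a $(J,d-1)$-small set. If $\omega_J$ is independent on $S$, then $S$ itself will do. Otherwise some $\omega_j$ is a combination on $S$ of the forms indexed by $J'=J\setminus\{j\}$. As $Z$ is $(J',d+1)$-small, induction lets us replace $S$ by a $(J',d)$-small subset. After subdividing, only those cells $S$ remain on which
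\[E_y=T_yS_x\cap\ker\omega_{J'}\]
has dimension exactly $d$. Note that $\omega_j$ vanishes on $E_y$.

Fix such an $S$, and let $e(y)$ be the distance from $y$ to $S_x$, when this fiber is non-empty. Consider the finitely many linear maps $z$ to $F^d$ with matrix entries in $\{0,1,2\}$. For any two $d$-dimensional subspaces, one such $z$ is injective on both, since the relevant product of determinants has degree at most $2$ in each entry.

Subdivide $Z$. Cells of lower dimension are handled by induction. On each remaining cell $V$ we can arrange the following:
\begin{itemize}
\item $e$ is $C^1$;
\item for each $z$, the forms $(dz,\omega_J)$ are a coframe everywhere or nowhere;
\item in the first case, $e$ and each coordinate have derivatives of constant sign along the vector field given by $dz=0$, $\omega_{J'}=0$, $\omega_j=1$.
\end{itemize}
By induction on $|J|$ there are a $(J',d)$-small $B$ and a $(J',d-1)$-small $B'$ with
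\[\overline{V\cap\Gamma_{J'}}\subseteq V\cup B,\qquad \overline{(B\setminus S)\cap\Gamma_{J'}}\subseteq(B\setminus S)\cup B' .\]
It suffices to show that $S\cap\overline{V\cap\Gamma_J}\subseteq B'$.

Fix $x$ and suppose that $Q$ is a counterexample. Choose $z$ injective on $E_Q$ such that $(dz,\omega_J)$ is a coframe on $V$. In a small ball of radius $2r$ about $Q$ we have:
\begin{enumerate}[label=(\alph*)]
\item $B\cap\Gamma_{J'}\subseteq S$;
\item $|R-Q|\le C\,|(z,\phi_{J'})(R)-(z,\phi_{J'})(Q)|$ for $R\in S$;
\item $\phi_j=0$ on $S\cap\Gamma_{J'}$.
\end{enumerate}
Indeed, (a) holds because $Q\notin B'$, and (b) follows from Lemma \ref{lem:estimate}. For (c), take $J''\subseteq J'$ maximal with $\omega_{J''}$ independent on $S$. By $A_k$(ii), $S\cap\Gamma_{J''}$ is near $Q$ a graph over a box in the variables $z$. Along each coordinate line of the box, $\phi_j$ has derivative zero, and $\phi_j(Q)=0$.

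Take $P\in V\cap\Gamma_J$ very close to $Q$. The set $V\cap\Gamma_{J'}\cap\{z=z(P)\}$ is the zero set of a system, with a suitable coordinate as parameter $s$. Follow the maximal arc from $P$ in a direction in which $e$ does not increase. Each point reached is within $2|P-Q|$ of $S$ and has the same value of $(z,\phi_{J'})$ as $P$. Since this map is Lipschitz, (b) shows that no such point is at distance $r$ from $Q$.

So the arc stays in the ball. By Lemma \ref{lem:arcs}(2) it has a limit $P_1\notin V$. Then $P_1\in B\cap\Gamma_{J'}$, so $\phi_j(P_1)=0=\phi_j(P)$ by (a) and (c). But $\phi_j$ is strictly monotone along the arc, a contradiction.
\end{proof}

\begin{cor}\label{cor:break}
Assume $A_k$. Let $\Phi$ have order $\le k$ and parameters $(x,s)$. Let $Y\subseteq U$ be $\emptyset$-definable, and let $z$ be a bounded $\emptyset$-definable $C^1$ map on $U$. There are lists of order $\le k$, independent of $F$, whose values at $x$ include:
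\begin{enumerate}
\item the finite ends of the maximal arcs over $x$, and the limits of $z$ there;
\item the points $(s,\eta(s))$ of arcs over $x$ where membership in $Y$ is not locally constant.
\end{enumerate}
\end{cor}

\begin{proof}
Embed $U_x$ by $(h,g,s,\tilde y,z)$, where $h,g$ come from the equations involving $L$ and $\tilde y_i=y_i/\sqrt{1+y_i^2}$. If $J$ indexes these equations, the image is $(J,1)$-small. At a finite end of a maximal arc, all these coordinates have limits, and the limit point is outside the image. Apply Proposition \ref{prop:frontier} to the images of $U$, $Y$ and $U\setminus Y$. The points of $\Gamma_J$ in a $(J,0)$-small set are zeros of finitely many systems, each made of the equations of a cell and some of the $\phi_j$.
\end{proof}

We call the values of $s$ supplied by these lists \emph{break points}. Between consecutive break points, the zero set is a disjoint union of arcs defined on the whole interval, each inside or outside $Y$. We may treat several sets $Y$ at once, and parameters occurring in them can be added to $x$.

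\section{The mean value inequality along new curves}\label{sec:rolle}

Let $\Phi$ have order $k+1$, and write $\Phi=(\Phi^-,\phi)$ with $\phi=L(h)-g$. We may assume that $g$ is bounded, by shrinking $U$, and that the unknowns are bounded, by the substitution $y\mapsto\tilde y$. Cover $U$ by finitely many open \emph{charts} with the following property: $\Phi^-$ becomes a system when one unknown is made a parameter, and $\phi$ has positive derivative along its arcs, possibly after changing the sign of that unknown.

\begin{prop}\label{prop:A}
$A_k$ and $B_k$ imply $A_{k+1}$.
\end{prop}

\begin{proof}
It suffices to treat one chart, since curves from different charts can be made disjoint using (C2). Call the distinguished unknown $s$. Each arc of $\Phi^-$ contains at most one zero of $\phi$, so (i) follows from Corollary \ref{cor:break}. For (ii), solve $\Phi^-=0$ locally and use monotonicity and the intermediate value property in $s$.

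For (iii) we work piecewise in $t$. Replacing $\gamma$ by a member of a larger configuration, we may always assume that finitely many given admissible functions of $\gamma$ are definable functions of it.

\smallskip\noindent\emph{Sheets.}
The zeros of $\Phi^-$ over the break points are tame. By closedness, $\phi$ vanishes on each of them piecewise identically or nowhere. Consider a band $\alpha(t)<s<\beta(t)$ between consecutive break points. Transporting the branches over its midline, we write the zeros of $\Phi^-$ as finitely many disjoint continuous \emph{sheets}
\[p(t,s)=(\gamma(t),s,\eta(t,s)).\]
Fix one. It is differentiable, and its partial derivatives are definable functions of $p$. By $B_k$, $p(t,\mu(t))$ is tame for every admissible function $\mu$ of $\gamma$ with graph in the band. Given a definable set $Y$, its break points cut the band into smaller bands. On each of these, membership of $p$ in $Y$ is constant, as can be tested on the midline.

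The limit of $(h,g)\circ p$ as $s\to\alpha(t)$ is one of finitely many admissible candidates. These are the limits at ends of arcs and the values at zeros over $\alpha(t)$. Surround the distinct candidates by balls with disjoint closures, and take for $Y$ the preimages of these balls. We see that the limit is piecewise a fixed candidate. So the sign of $\lim\phi\circ p$ is piecewise constant, and likewise at $\beta$.

Hence, piecewise, $\phi(p(t,\cdot))$ has either no zero or a unique zero $\sigma(t)$, which is continuous. Put $\gamma^+(t)=p(t,\sigma(t))$. The position of $\sigma$ relative to any $\mu$ as above is given by the sign of $\phi(p(t,\mu(t)))$. Therefore $\gamma^+$ satisfies (C2). By implicit differentiation and Remark \ref{rem:definable}, definable functions of $\gamma^+$ are piecewise monotone.

\smallskip\noindent\emph{A comparison path.}
Let $\psi$ be $L$-linear with $(\psi\circ\gamma^+)'\ge0$. We must show that $\psi\circ\gamma^+$ is non-decreasing, and by continuity we may do so piecewise. If $\sigma$ is an admissible function of $\gamma$, then $\gamma^+$ is tame and we are done. So we may pass to smaller bands containing $\sigma$.

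Regard functions of $p$ as functions of $(t,s)$. We can assume that $\psi$ is differentiable on the band, and write
\begin{equation}\label{eq:rho}
d\psi=\rho\,d\phi+\Theta\,dt,\qquad \rho=\psi_s/\phi_s .
\end{equation}
Here $\rho$ and $\Theta$ are definable functions of $p$. So we can also assume that $\rho$ is differentiable and that $\rho_s$ and $\Theta$ have constant sign. Since $(\psi\circ\gamma^+)'=\Theta$ along $\sigma$, we have $\Theta\ge0$. Finally we can assume that $r(t)=\rho(t,\sigma(t))$ is monotone. Changing the signs of $s,\phi,\rho$ if necessary, it is non-decreasing.

Fix $t_0<t_1$. The function $\sigma-\alpha$ is positive, continuous and piecewise monotone. So $\mu=\alpha+\eps<\sigma$ on $[t_0,t_1]$ for some $\eps>0$. Subdividing $[t_0,t_1]$, assume that $m(t)=\rho(t,\mu(t))$ is monotone. Join $(t_0,\sigma(t_0))$ to $(t_1,\sigma(t_1))$ within $\mu\le s\le\sigma$ as follows.
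\begin{itemize}
\item If $\rho_s>0$, follow $\rho=\max(r(t_0),m(t))$, then move vertically at $t_1$.
\item If $\rho_s<0$, move vertically at $t_0$, then follow $\rho=\min(r(t_1),m(t))$.
\item If $\rho_s=0$, move vertically to $\mu$, follow $\mu$, and return vertically.
\end{itemize}
Along this path $t$ and $\rho$ are non-decreasing, $\phi\le0$, and $\phi=0$ at both ends. Its image under $p$ consists of finitely many tame pieces, because a level curve $\rho=c$ with $\rho_s\ne0$ consists of break points for $\{\rho=c\}$.

\smallskip\noindent\emph{Summation.}
Subdivide the path so that $\phi$ is constant or strictly monotone on each piece, and any two of the image intervals are equal or have disjoint interiors. Where $\phi$ is constant, $\psi$ does not decrease, by \eqref{eq:rho} and (C4).

The pieces with a given non-trivial image alternate between descending and ascending, beginning with a descent and ending with an ascent. Pair each descent with the next ascent, and let $c$ be the value of $\rho$ at the end of the descent. On both pieces
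\[d(\psi-c\phi)=(\rho-c)\,d\phi+\Theta\,dt\ge0 .\]
As $\psi-c\phi$ is $L$-linear, it does not decrease on either piece. The two increments of $\phi$ cancel. Adding everything gives $\psi(\gamma^+(t_1))\ge\psi(\gamma^+(t_0))$.
\end{proof}

\section{Transport is admissible}\label{sec:transport}

\begin{prop}\label{prop:B}
$A_{k+1}$ and $B_k$ imply $B_{k+1}$.
\end{prop}

\begin{proof}
Let $\Phi$ have order $k+1$ and parameters $(x,s)$. Let $(x,a,p,b)$ be part of a tame map and take values in the domain of the transport. Write $\eta$ for the corresponding arc. We work piecewise in $t$. We may cut the segment from $a$ to $b$ at admissible points and treat the pieces in succession.

First cut at the break points for the charts and at midpoints. Each piece then has at most one break point, which is an endpoint. We may assume it is $a$; otherwise transport all zeros over $b$ backwards and compare them with $p$. The arc then stays in any chart containing its initial point. So assume that $U$ is a chart, and call its distinguished unknown $r$.

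Let $w$ be an exhaustion of $U$, and let $w_r$ be its derivative along arcs of $\Phi^-$ over $(x,s)$. By Lemma \ref{lem:arcs}(2), $w$ is unbounded on each maximal arc. So each value of $w$ at a point of an arc with $w_r=0$ is also taken where the arc enters or leaves $\{w_r=0\}$. By Corollary \ref{cor:break}, these values belong to a list of order $\le k$ over $(x,s)$. Call all values of this list \emph{exceptional}, and let $N$ bound their number.

Let $\lambda$ be non-exceptional and let $P$ be a zero of $\Phi$ over $(x,s)$ with $w(P)<\lambda$. Follow the arc of $\Phi^-$ from $P$ with $r$ increasing, and let $\pi(P)$ be the first point where $w=\lambda$. This is a zero of the system $\Psi=(\Phi^-,w-\lambda)$ on $\{w_r\ne0\}$, which has order $k$. The map $\pi$ has three properties.
\begin{itemize}
\item It is injective for fixed $(x,s,\lambda)$, because $\phi$ is strictly monotone on arcs of $\Phi^-$.
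\item It is continuous in $(x,s,\lambda,P)$, by Lemma \ref{lem:arcs}(3) and because $w_r\neq0$ at $\pi(P)$.
\item It is admissible: by $B_k$ we can transport $P$ through the successive break points for $\{w<\lambda\}$ until $w=\lambda$.
\end{itemize}

The maximum of $w$ along $\eta$ between $a$ and $b$ is attained over $a$, over $b$, or over a break point for the sign of its derivative. So some admissible $\lambda_0$ exceeds it. Put $\lambda_i=\lambda_0+i$ for $i\le 2N$. That $\lambda_i$ is exceptional means that one of finitely many systems has a zero in a certain definable set. Its truth value is thus constant in $s$ between break points. Cut at these and at midpoints. On each piece, at most $2N$ of the $\lambda_i$ are exceptional anywhere. So we may fix $\lambda=\lambda_i$ that is nowhere exceptional between $a$ and $b$.

Now $s\mapsto\pi(\eta(s))$ is continuous and tame, hence an arc of $\Psi$. By $B_k$, $\pi(\eta(b))$ is jointly tame with the given map. So are the zeros of $\Phi$ over $(x,b)$ with $w<\lambda$, together with their images under $\pi$. By injectivity, $\eta(b)$ is piecewise a fixed branch.
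\end{proof}

Thus $A_k$ and $B_k$ hold for every $k$.

\section{Model completeness}\label{sec:mc}

Call a set \emph{basic} if it has the form $\{x:\exists y\,(\Phi(x,y)=0\wedge(x,y)\in Y)\}$, with $\Phi$ a system and $Y$ $\emptyset$-definable.

\begin{lem}\label{lem:qe}
Uniformly in closed models, every formula in the language of $T_L$ defines a Boolean combination of basic sets. Closed models are o-minimal, and each element that is $\emptyset$-definable in the full language is a value of a list without parameters.
\end{lem}

\begin{proof}
The $\emptyset$-definable sets and the graph of $L$ are finite unions of basic sets. Let $X\subseteq F^{n+1}$ be a Boolean combination of basic sets. By Corollary \ref{cor:break}, membership in $X_x$ is constant between the values of a list. Enlarge the list by $0$, midpoints, and translates by $\pm1$; this is possible because products of systems are systems.

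Then $X_x\ne\emptyset$ exactly when, for some $(\Phi,G)$ in the list, the number of zeros $y$ with $(x,G(x,y))\in X$ is positive. By inclusion--exclusion, this number is an integer combination of similar bounded numbers, with $X$ replaced by intersections of basic sets. The condition that one of those is at least $q$ is basic: take $q$ distinct zeros together with their witnesses. So the projection of $X$ is a Boolean combination of basic sets. All the assertions follow.
\end{proof}

The counting argument in the next lemma goes back to Khovanskii and Wilkie.

\begin{lem}\label{lem:absolute}
Let $M\subseteq N$ be closed models. Every zero in $N$ of a system with parameters in $M$ lies in $M$.
\end{lem}

\begin{proof}
We use induction on the order, the case $0$ being clear. Work in a chart as in Section \ref{sec:rolle}, with distinguished unknown $s$. By induction, the break points of $\Phi^-$ lie in $M$, and so does any zero with $s\in M$.

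Consider a zero with $\alpha<s<\beta$, where $\alpha,\beta$ are consecutive break points. Along its arc, $(h,g)$ tends at $\alpha$ to a point $(u,v)$ with $L(u)-v<0$. This point lies in $M^2$, by Corollary \ref{cor:break} and induction. As $L$ is Lipschitz, there is $\delta\in M^{>0}$ such that $\phi<0$ wherever $|(h,g)-(u,v)|\le\delta$. The arc leaves this set at a break point $a\in M$ with $\alpha<a<s$. Similarly there is $b\in M$ with $s<b<\beta$.

In either model, the number of zeros of $\Phi$ over $(a,b]$ equals
\[\#\{\text{zeros of $\Phi^-$ over $b$ with }\phi\ge0\}-\#\{\text{zeros of $\Phi^-$ over $a$ with }\phi\ge0\}.\]
By induction this is the same in $M$ and $N$. So all these zeros lie in $M$.
\end{proof}

\begin{thm}\label{thm:restricted}
The theory $\Tres$ is model complete, its models are o-minimal, and every model of $T_L$ embeds in one of them. In particular, $\Tres$ is consistent if and only if every bound of the form $(0,b)$ has $b\ge0$.
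\end{thm}

\begin{proof}
By Lemmas \ref{lem:closed} and \ref{lem:qe}, the closed models are exactly the models of $\Tres$, and they include the existentially closed models of $T_L$. Embeddings between them are elementary by Lemmas \ref{lem:qe} and \ref{lem:absolute}. For the last assertion, apply Lemma \ref{lem:extend} to the zero function on the base points.
\end{proof}

\section{The unrestricted exponential}\label{sec:exp}

By Miller's dichotomy \cite{Mil96}, an o-minimal field $M$ either defines a total function with $\exp'=\exp$ and $\exp(0)=1$, or is power bounded. In the second case its field of exponents $\Xi$ does not change in elementary extensions. On such an extension, let $\val$ be the valuation whose ring $\cO$ is the convex hull of $M$. Write $A\langle y\rangle$ for definable closure. For $M\preceq A$ we use two facts.
\begin{enumerate}[label=(V\arabic*)]
\item $\val(A\langle y\rangle^\times)/\val(A^\times)$ has $\Xi$-dimension at most $1$ \cite[\S5]{vdD97}.
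\item If it is non-zero, then $\val(y-a)\notin\val(A^\times)$ for some $a\in A$. See \cite[\S9]{DS00} and \cite{Tyn03}, or \cite[\S4]{Fre24}.
\end{enumerate}

Suppose that $M$ is power bounded and that $\log:M^{>0}\to M$ is a homomorphism whose restriction to each $[1,c]$ is definable in $M$, with derivative $1/x$. A \emph{logarithmic extension} is an $A\succeq M$ with a strictly increasing homomorphism $\log:A^{>0}\to A$ such that:
\begin{itemize}
\item $\log y<y$, and $\log y^\lambda=\lambda\log y$ for $\lambda\in\Xi$;
\item on each $[1,c]$ with $c\in M$, $\log$ is given by the same formula as in $M$.
\end{itemize}
Note that $M$ itself is one. The following proposition is a variant of \cite{Res93,DMM94,DS00,Fos10}. We include their argument because our hypotheses are slightly different.

\begin{prop}\label{prop:ressayre}
The theory of logarithmic extensions with $\log$ surjective is consistent, complete, o-minimal, and model complete relative to the elementary diagram of $M$.
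\end{prop}

\begin{proof}
Let $A$ be a logarithmic extension and $x\in A\setminus\log A^{>0}$. Adjoin $y>0$ with $a<y\iff\log a<x$ for $a\in A^{>0}$. Then $\val y\notin\val(A^\times)$, by the intermediate value property of $\log$ on the intervals $[1/c,c]$. By (V1), each positive $b\in A\langle y\rangle$ is $ay^\lambda u$ with $u$ a positive unit of $\cO$. Put $z=\log a+\lambda x$ and $\log b=z+\log u$. This is a well-defined homomorphism compatible with powers, and $a'<ay^\lambda\iff\log a'<z$ for $a'\in A^{>0}$.

Suppose $b>\cO$. Then $z>\log c$ for all $c\in M^{>0}$, so $\log b>0$. If $z\notin\cO$, then $\log(cz)<\log c+2\sqrt z<z$, so $cz<ay^\lambda$ for all such $c$. In either case $\log b<b$. Thus $A\langle y\rangle$ is a logarithmic extension. Iterating gives consistency.

Now take two saturated models, write $\exp=\log^{-1}$, and let $\iota$ be an isomorphism between small logarithmic subextensions $A$ and $A'$. We show that $\iota$ can always be extended.

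Suppose $x\in A$ and $y=\exp x\notin A$. Then $\val y\notin\val(A^\times)$, since $y=au$ with $u$ a unit would give $\log u\in A$ and so $u\in A$. By (V1), $A\langle y\rangle$ is closed under $\log$, and $y\mapsto\exp(\iota x)$ extends $\iota$. We may therefore assume that $A$ is closed under $\exp$.

Let $z_0\notin A$, and let $z_0'$ be any realization of the corresponding cut. As long as $A\langle z_n\rangle$ has a larger value group than $A$, use (V2) to choose
\[x_n=|z_n-a_n|^{\pm1}>\cO,\qquad a_n\in A,\qquad \val x_n\notin\val(A^\times),\]
and put $z_{n+1}=\log x_n$. The same operations applied to $z_0'$ give $x_n',z_n'$ in the corresponding cuts. If the process stops at $z_n$, then $A\langle z_n\rangle$ is closed under $\log$ and $z_n\mapsto z_n'$ extends $\iota$. Closing under $\exp$, we get $z_0\mapsto z_0'$.

Suppose it does not stop. Then $x_{n+1}=|\log x_n-a_{n+1}|$, since otherwise $x_n/\exp a_{n+1}$ would be a unit. Hence $\val x_{n+1}\ge\val\log x_n>\val x_n$. For a finite product with $\lambda_m\ne0$ we obtain
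\[\log\Bigl(a\prod_{i\ge m}x_i^{\lambda_i}\Bigr)=a'\pm\lambda_mx_{m+1}+(\text{terms of value}>\val x_{m+1}),\qquad a'\in A .\]
This lies outside $\cO$, and its sign depends only on the cut of $x_{m+1}$ over $A$. So the $\val x_i$ are $\Xi$-independent over $\val(A^\times)$, and their span is ordered in the same way on both sides. By (V1), $x_i\mapsto x_i'$ extends $\iota$ to the logarithmic extension $A\langle x_0,x_1,\dots\rangle$, with $z_0\mapsto z_0'$.

By back-and-forth, all such $\iota$ are elementary. This gives completeness and model completeness. It also shows that $1$-types over models are determined by cuts, which gives o-minimality.
\end{proof}

\begin{lem}\label{lem:reflection}
For $I=K^{>0}$ with base point $1$ and $f=1/x$, every bound $(0,b)$ has $b\ge0$.
\end{lem}

\begin{proof}
Write $c_i=\sum_ln_{il}e_l$ in a $\Z$-basis $e_1,\dots,e_r$ of the group generated by the $c_i$, and put $H_l=\prod_ih_i^{n_{il}}$. Then $H_l(0)=H_l(1)$ and $g'+\sum e_lH_l'/H_l\ge0$. We prove $g(1)\ge g(0)$ by induction on $r$, the case $r=0$ being clear.

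Regard $(g,H)$ as a path in the group $K\times(K^{>0})^r$. Subdivide it so that $H_r$ is constant or strictly monotone on each piece, with images equal or non-overlapping. As $H_r$ is a loop, we can pair the ascending and descending pieces over each image $[p,q]$. Parametrize such a pair by $s\in[p,q]$ so that $H_r=s$ on one piece and $H_r=pq/s$ on the other. Their product in the group satisfies the differential inequality and has $H_r$ constant. Translating and concatenating these products and the unpaired pieces gives a path with the same total increment and $H_r$ constant. The inductive hypothesis applies to it.
\end{proof}

\begin{thm}\label{thm:global}
The theory $\Tglob$ is model complete, its models are o-minimal, and it is conservative over $\Tres$.
\end{thm}

\begin{proof}
Let $M\subseteq N$ be models. In both, $\exp$ is an increasing isomorphism onto the positive elements, with inverse $\log$. Let $M_1,N_1$ be the reducts to the language of $T_L$, expanded by $\log|_{[1,c]}$ for all $c>1$ in $M$. Apply Theorem \ref{thm:restricted} to $L$, and then to $\log|_{[1,c]}$ over the elementary diagram of $(M,L)$. We find that $M_1\preceq N_1$ and that both are o-minimal. If $M_1$ defines an exponential, it equals $\exp$ in both models, by uniqueness for the differential equation. Otherwise Proposition \ref{prop:ressayre} applies. Either way $M\preceq N$, and $M$ is o-minimal.

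For conservativity, take as base theory a completion of $\Tres$, which is o-minimal. By Lemmas \ref{lem:reflection} and \ref{lem:extend}, some model $M$ of it has an existentially closed formal primitive $\log$ of $1/x$ on $M^{>0}$. The mean value inequality makes $\log$ a homomorphism. By Lemmas \ref{lem:closed} and \ref{lem:qe}, the expansion of $M$ by all $\log|_{[1,c]}$ is o-minimal. Either it defines an exponential, or Proposition \ref{prop:ressayre} provides an o-minimal one on an elementary extension.
\end{proof}

\section{Completeness}\label{sec:complete}

Let $T=\Th(\cR)$ with $\cR$ an o-minimal expansion of the real field, and let $L$ be the real primitive of $f$. We first show that the mean value inequality leaves room to perturb independent values of $L$.

\begin{lem}\label{lem:room}
Let $u\in I^n$ be real with $\rk(u)=n$. For any infinitesimals $\eps_j$ in an elementary extension of $\cR$, the function $u_j\mapsto L(u_j)+\eps_j$ is coherent.
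\end{lem}

\begin{proof}
It suffices to find, for each definable family of bounds $(\sum\kappa_j[u_j],b)$ over $\R$, a real $C$ with $|\kappa|\le C(\kappa\cdot L(u)+b)$. Indeed, this inequality transfers to elementary extensions of $\cR$.

Suppose there is no such $C$. Definable choice gives data $g(\tau,s)$, $h_i(\tau,s)$, $c_i(\tau)$ for bounds with $|\kappa(\tau)|=1$ and $\kappa(\tau)\cdot L(u)+b(\tau)\to0$ as $\tau\to+\infty$. The function $g+\sum c_iL(h_i)$ is non-decreasing in $s$, so all its increments tend to $0$.

The sum of the total variations of the $h_i(\tau,\cdot)$ is definable and, by o-minimality, bounded. Reparametrize proportionally to it, choosing a value of $g$ wherever an interval collapses. The paths become uniformly Lipschitz, and so they converge to continuous definable paths $\bar h_i$.

Write $c(\tau)=\sum_le_l(\tau)c^l$, with real vectors $c^l$ and non-zero definable germs satisfying $e_{l+1}=o(e_l)$. Let $e_1,\dots,e_m$ be those that do not tend to $0$. Put
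\[R_l(\tau,s)=\sum_ic_i^l\bigl(L(h_i(\tau,s))-L(h_i(\tau,0))\bigr).\]
These functions are bounded, and $\partial R_l/\partial\tau$ is definable. If $m\ge1$, then for a definable $G$ and each $s$ we have
\begin{equation}\label{eq:hardy}
G+\sum_{l\le m}e_lR_l=o(e_m).
\end{equation}

We claim that $\bar R_l=\lim_\tau R_l$ is definable for $l\le m$. First, $\bar R_1=-\lim G/e_1$. If $m>1$, divide \eqref{eq:hardy} by $e_1$ and differentiate in $\tau$. L'H\^opital's rule in the Hardy field of the o-minimal structure $(\cR,L)$ gives a relation of the same form for $R_2,\dots,R_m$, with germs $(e_l/e_1)'$. The claim follows by induction.

Thus $\Delta_l=\sum_ic^l_i([\bar h_i(1)]-[\bar h_i(0)])$ is principal for $l\le m$. In the identity defining $\kappa(\tau)$, group together the endpoints with the same limit. For large $\tau$ this yields
\[\sum_j\kappa_j(\tau)[u_j]=\sum_le_l(\tau)\Delta_l .\]
Modulo principal divisors, the right side tends to $0$ in a finite-dimensional space. This contradicts $|\kappa|=1$ and $\rk(u)=n$.
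\end{proof}

\begin{thm}\label{thm:complete}
Let $\cR$ be any o-minimal expansion of the real field, and let $T=\Th(\cR)$. The following are equivalent:
\begin{enumerate}
\item $\dim(u,L(u))\ge\rk(u)$ for all real tuples $u$ from $I$;
\item $\Tres$ axiomatizes $\Th(\cR,L)$.
\end{enumerate}
If $\log|_{[1,2]}$ is among the primitives, they are also equivalent to:
\begin{enumerate}[resume]
\item $\Tglob$ axiomatizes $\Th(\cR,L,\exp)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). We lift regular zeros, as in \cite{MW96,BG26}. Let $N\models\Tres$ be saturated, so that its reduct to the language of $T$ extends $\cR$. By Riemann sums, $L^N(a)-L(a)$ is infinitesimal for real $a$. By Theorem \ref{thm:restricted}, it suffices to show that $N$ satisfies each existential sentence true in $(\cR,L)$.

We may assume that the sentence says that a $\emptyset$-definable set $Y$ contains a point $y=(u,v)$ with $v=L(u)$. By definable choice and Lemma \ref{lem:qe}, there is such a real point that is a $\emptyset$-definable function of a zero $y^*$ of a system without parameters. Append to $y$ the pairs $(h_i,g_i)(y^*)$ from the equations involving $L$.

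Let $S$ and $S^*$ be $\emptyset$-definable cells of least dimension containing $y$ and $y^*$. Then $\dim S=\dim y$, and every $\emptyset$-definable property of $y$ holds near $y$ on $S$; likewise for $y^*$. The map $S^*\to S$ is a submersion at $y^*$. By regularity of the system, the pullbacks of the forms $\omega_i=d\phi_i$ of Section \ref{sec:frontier} span the cotangent space of $S^*$ there. So the $\omega_i$ span the cotangent space of $S$ at $y$.

Let $r=\rk(u)$, with $[u_1],\dots,[u_r]$ independent modulo principal divisors. For $i>r$, some divisor $[u_i]-\sum_{j\le r}\kappa_{ij}[u_j]$ is principal. The corresponding $b$ satisfies $v_i-\sum\kappa_{ij}v_j+b=0$. The existence of such data within a fixed family is a $\emptyset$-definable property of $y$. By definable choice and the mean value inequality,
\begin{equation}\label{eq:redundant}
\phi_i=\sum_{j\le r}\kappa_{ij}\phi_j\qquad\text{on $S$ near $y$,}
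\end{equation}
both in $(\cR,L)$ and in $N$, where the $\kappa_{ij}$ are now $\emptyset$-definable $C^1$ functions. Differentiating at $y$ shows that $\omega_1,\dots,\omega_r$ span the cotangent space. By (1) they form a basis.

Work in $N$ on a small closed coordinate ball of $S$ about $y$, of real radius. The function $\sum_{j\le r}\phi_j^2$ is infinitesimal at $y$. By Lemma \ref{lem:estimate} with real constants, it attains its minimum at a point $y'$ infinitesimally close to $y$. There $(\phi_1,\dots,\phi_r)$ has invertible differential, so it vanishes. By \eqref{eq:redundant}, $y'$ is the required witness.

(2)$\Rightarrow$(1). Suppose (1) fails. Passing to a subtuple, we get $u\in I^n$ with $\rk(u)=n$ and $(u,L(u))$ in a $\emptyset$-definable set $S\subseteq I^n\times\R^n$ of dimension less than $n$. Let $\Phi=(\phi_1,\dots,\phi_n)$. In the o-minimal structure $(\cR,L)$ we have $\dim\Phi(S)<n$. Hence the vectors $q$ whose ray meets $\Phi(S)$ in an infinite set form a nowhere dense set. So there are $q\in\Q^n$ and a rational $\delta>0$ for which $(\cR,L)$ satisfies the sentence
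\[\forall\eps\in(0,\delta)\quad \eps q\notin\Phi(S).\]

Let $\eps>0$ be infinitesimal. By Lemmas \ref{lem:room} and \ref{lem:extend} and Theorem \ref{thm:restricted}, there is $N\models\Tres$ with $L^N(u)=L(u)+\eps q$. In $N$, the map $\Phi$ takes the value $\eps q$ at the real point $(u,L(u))\in S$. So the sentence fails in $N$.

(2)$\Rightarrow$(3). Let $M$ be the prime model of $\Th(\cR,L)$. It is archimedean, so it defines $\log$ on every $[1,c]$. By (2), the reduct of any model of $\Tglob$ is an elementary extension of $M$. In it, $\exp^{-1}$ agrees with these definable functions. If $M$ defines an exponential, that function is $\exp$ and we are done. Otherwise apply Proposition \ref{prop:ressayre}.

(3)$\Rightarrow$(2) follows from the conservativity in Theorem \ref{thm:global}.
\end{proof}

For the exponential alone, the condition takes a familiar form. Let $\Lambda$ be the field of those $\lambda\in\R$ for which $x^\lambda$ is definable in $\cR$ near $1$, or equivalently on all compact subintervals of $\R^{>0}$.

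\begin{cor}\label{cor:exp}
The theory of $(\cR,\exp)$ is axiomatized by $\Th(\cR)$, definable completeness, $\exp'=\exp$ and $\exp(0)=1$ if and only if one of the following holds:
\begin{enumerate}
\item $\cR$ defines $\exp|_{[0,1]}$;
\item $\dim(a,e^a)\ge n$ for all $\Lambda$-linearly independent $a_1,\dots,a_n\in\R$.
\end{enumerate}
In that case, if $\Th(\cR)$ is decidable then so is $\Th(\cR,\exp)$.
\end{cor}

\begin{proof}
Take $L=\log|_{[1,2]}$. If $L$ is definable, then $\rk=0$. Assume it is not. Every real is a rational multiple of a value of $L$, so it suffices to show that $\rk(u)$ is the $\Lambda$-linear dimension of the span of the $\log u_i$.

The tuples in $[1,2]^n$ satisfying a given relation $\sum\lambda_i\log u_i=0$ over $\Lambda$ form a connected definable set. A definable path in it from $(1,\dots,1)$ to $u$ shows that $\sum\lambda_i[u_i]$ is principal. This gives one inequality.

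For the other, suppose that $\sum c_i\log h_i$ is definable. Let $E$ be the real span of the vectors $\log h(s)-\log h(0)$, and let $d=\dim E$. Near a suitable point, $(s_1,\dots,s_d)\mapsto h(s_1)\cdots h(s_d)$ parametrizes an open piece of a coset of the group $\exp E$. So a neighborhood of the identity in $\exp E$ is definable, and $\sum c_i\log x_i$ is definable on it. Write $E$ as a graph over $d$ coordinates and restrict to coordinate lines. We find that $E$ is defined over $\Lambda$ and, since $\log$ is not definable on any interval, that $c$ annihilates $E$.

Every $\Lambda$-linear $\theta:\R\to\R$ preserves $E$ when applied coordinatewise. Hence $\theta\circ\log$ vanishes on principal divisors. Therefore points with $\Lambda$-independent logarithms are independent modulo principal divisors.
\end{proof}

\begin{exa}
For the pure field, $\Lambda=\Q$ and $\dim$ is the transcendence degree, so condition (2) is the real Schanuel conjecture. If we name the number $e$, the condition fails at $a=1$, and the axioms are model complete but not complete.

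Now let the primitives over the pure field be $\log|_{[1,2]}$ and a translate of $\arctan|_{[0,1]}$. As above, rational relations among logarithms $a_j$, or among angles $\theta_j$, give principal divisors. So $\rk$ is at most the $\Q$-linear dimension of the span of the $a_j$ and $i\theta_j$. Schanuel's conjecture over $\mathbb C$ therefore implies that definable completeness and the two differential equations axiomatize $(\R,\exp,\arctan|_{[0,1]})$.
\end{exa}

\end{document}
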